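\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\p}{\mathrm{p}}

\begin{document}

\title[Quantum numbers and zeros of orthogonal polynomials]
{Counting Bethe quantum numbers and the zeros of (basic) hypergeometric orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 33D45; Secondary: 26C10, 33C45, 82B23}
\keywords{Askey-Wilson polynomials, zeros of orthogonal polynomials, Bethe Ansatz equations}


\begin{abstract}
By a pigeonhole argument, we give a short proof of the bounds of van Diejen and Emsiz for the zeros of the Askey-Wilson, Wilson and continuous Hahn polynomials. The proof uses only one-variable calculus, and it also covers the non-symmetric continuous Hahn polynomials.
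\end{abstract}

\maketitle

\section{Introduction}
The zeros of the classical orthogonal polynomials are traditionally located with the help of a differential equation, either by Sturm comparison or by Stieltjes' electrostatic model \cite[Ch. VI]{sze}. A typical outcome is Buell's estimate \cite[Ch. 6.3]{sze}, which for $|\alpha|,|\beta|\leq\frac12$ encloses the $j$th zero of the Jacobi polynomial $P_n^{(\alpha,\beta)}(\cos\xi)$ between two linear functions of $j$.

The Askey-Wilson polynomials \cite{aw} obey a difference equation instead. Van Diejen and Emsiz \cite[Theorem 4.6]{de} showed that an estimate of the same shape nevertheless holds for their zeros $\pi>\xi_1>\cdots>\xi_n>0$. For parameters $-1<a,b,c,d,q<1$ it reads
\begin{subequations}
\begin{equation}\label{intro}
\frac{\pi(n+1-j)}{k_-}\leq \xi_j\leq \frac{\pi(n+1-j)}{k_+}\qquad (j=1,\ldots,n),
\end{equation}
where
\begin{equation}\label{kpm}
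k_\pm:=(n-1)\left(\frac{1-|q|}{1+|q|}\right)^{\pm1}
+\frac12\sum_{w=a,b,c,d}\left(\frac{1-|w|}{1+|w|}\right)^{\pm1}.
\end{equation}
\end{subequations}
They also bounded the gaps $\xi_j-\xi_{j'}$ from both sides, and found corresponding lower bounds for the Wilson and the symmetric continuous Hahn polynomials \cite[Theorems 4.5 and 5.2]{de}. Our purpose is to give a simpler proof of these three theorems, including their extension to complex parameters \cite[Remark 5.5]{de}.

It is well known that evaluating the difference equation at the zeros gives an algebraic system of Bethe Ansatz type \cite{ilr,os1,d05,os2,bc1,bc2}. On taking logarithms, each of the $n$ equations acquires an unknown integer, its \emph{quantum number}. The difficulty is to determine these integers. In \cite{de} they are prescribed in advance, and a solution is constructed by the method of Yang and Yang \cite{yy} as the minimum of a Morse function of $n$ variables. One checks there that the Hessian is positive definite, that the function grows at infinity (which is delicate in the Wilson and continuous Hahn cases), and that the minimum lies in the right chamber. The polynomial built from the minimum is then identified with the orthogonal polynomial, using the triangularity of the difference operator and the nondegeneracy of its spectrum. The later treatments known to us \cite{d19,d19b,dsv} rest on the same Morse function.

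Here we start from the zeros themselves, which are real and simple by orthogonality. Their quantum numbers are distinct, because the phases in the Bethe equations are increasing. They lie strictly between $0$ and $n+1$, because of the range of these phases. So they are $n,n-1,\ldots,1$. No solution has to be constructed or identified, and all the steps just listed drop out.

The ingredients of this argument have earlier sources. Reading off the admissible quantum numbers from the range of the phases is a standard device for counting Bethe states \cite{bet,fad}; see \cite{ks} for an enumeration in the repulsive regime. Subtracting two logarithmic equations and applying the mean value theorem is taken from \cite[Section 3.3]{de}, and the value of the trigonometric phase at $\pi$ was computed in \cite[Remark 4.3]{de}. Both steps are carried out in full below. What we add is the observation that, for the actual zeros, they already force the quantum numbers. The existence results of \cite{de} for general convex Bethe systems are neither used nor reproved.

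Section \ref{sec2} contains the counting argument. It is applied to the Wilson and Askey-Wilson polynomials in Section \ref{sec3}. Section \ref{sec4} treats the continuous Hahn polynomials, for which the symmetry assumption of \cite{de} turns out to be unnecessary.

\begin{note}
For each family we quote two textbook facts: the orthogonality and the difference equation. Orthogonality serves to ensure that the zeros are simple and interior to the interval of orthogonality \cite[Theorem 3.3.1]{sze}, as the statement of the bounds presupposes, and that they vary continuously with the parameters. Throughout, $n\geq1$, empty sums are $0$, empty products are $1$, and $\Arg$ is the principal argument. We call $a,b,c,d$ \emph{self-conjugate} if the non-real ones among them occur in conjugate pairs. The notation for (basic) hypergeometric series is that of \cite{kls}.
\end{note}

\section{Quantum numbers for Bethe systems of type B}\label{sec2}

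\subsection{Bethe equations}
Let $f,g:\mathbb{R}\to\mathbb{R}$ be odd differentiable functions with positive bounded derivatives, and put
\begin{equation*}
\kappa_+:=\inf f'+2(n-1)\inf g',\qquad \kappa_-:=\sup f'+2(n-1)\sup g'.
\end{equation*}
To given points $\xi_1>\cdots>\xi_n>0$ we attach the phases
\begin{equation}\label{Z}
Z_j(x):=f(x)+\sum_{m\neq j}\bigl(g(x+\xi_m)+g(x-\xi_m)\bigr)\qquad (j=1,\ldots,n),
\end{equation}
which are odd and strictly increasing in $x$. The logarithmic Bethe equations (of type B, in the terminology of \cite{de}) state that
\begin{equation}\label{BE}
\boxed{Z_j(\xi_j)=\pi\mu_j\quad\text{with}\quad \mu_j\in\mathbb{Z}}\qquad (j=1,\ldots,n).
\end{equation}

\subsection{Quantum numbers and bounds}

\begin{proposition}[Counting quantum numbers]\label{count:prp}
If Eq. \eqref{BE} holds and $\mu_1<n+1$, then $\mu_j=n+1-j$ for all $j$, and
\begin{subequations}
\begin{gather}
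\kappa_+\,\xi_j\leq \pi(n+1-j)\leq\kappa_-\,\xi_j\qquad (1\leq j\leq n),\label{pos}\\
\kappa_+(\xi_j-\xi_{j'})\leq \pi(j'-j)\leq\kappa_-(\xi_j-\xi_{j'})\qquad (1\leq j<j'\leq n).\label{gap}
\end{gather}
\end{subequations}
\end{proposition}

\begin{proof}
Since $\pi\mu_j=Z_j(\xi_j)-Z_j(0)$, the mean value theorem shows that the quotient $\pi\mu_j/\xi_j$ is positive and lies in $[\kappa_+,\kappa_-]$. For $j<j'$, the term $g(\xi_j+\xi_{j'})$ cancels when we subtract the two equations:
\begin{align*}
\pi(\mu_j-\mu_{j'})={}&f(\xi_j)-f(\xi_{j'})+2\bigl(g(\xi_j-\xi_{j'})-g(0)\bigr)\\
&+\sum_{m\neq j,j'}\ \sum_{\epsilon=\pm1}\bigl(g(\xi_j+\epsilon\xi_m)-g(\xi_{j'}+\epsilon\xi_m)\bigr).
\end{align*}
The right-hand side consists of one increment of $f$ and $2(n-1)$ increments of $g$, all over intervals of length $\xi_j-\xi_{j'}$. So the quotient $\pi(\mu_j-\mu_{j'})/(\xi_j-\xi_{j'})$ is also positive and lies in $[\kappa_+,\kappa_-]$. The integers $\mu_j$ thus satisfy
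\begin{equation*}
n+1>\mu_1>\mu_2>\cdots>\mu_n>0,
\end{equation*}
which forces $\mu_j=n+1-j$. Inserting these values in the two quotients gives Eqs. \eqref{pos} and \eqref{gap}.
\end{proof}

\section{Bounds for the zeros of Wilson and Askey-Wilson polynomials}\label{sec3}

\subsection{Wilson polynomials}
Let $a,b,c,d$ be self-conjugate with positive real parts. The Wilson polynomials \cite{wil}, \cite[Ch. 9.1]{kls}
\begin{equation}\label{Wp}
\begin{split}
\p_n(\xi)={}&\frac{(-1)^n(a+b,a+c,a+d)_n}{(n+a+b+c+d-1)_n}\\
&\times{}_4F_3\left[\begin{matrix}-n,\,n+a+b+c+d-1,\,a+i\xi,\,a-i\xi\\ a+b,\,a+c,\,a+d\end{matrix};1\right]
\end{split}
\end{equation}
are the monic polynomials in $\xi^2$ orthogonal on $(0,\infty)$ for the weight
\begin{equation*}
\bigl|\Gamma(a+i\xi)\Gamma(b+i\xi)\Gamma(c+i\xi)\Gamma(d+i\xi)/\Gamma(2i\xi)\bigr|^2.
\end{equation*}
They obey
\begin{equation}\label{DE-W}
A(\xi)\bigl(\p_n(\xi-i)-\p_n(\xi)\bigr)+A(-\xi)\bigl(\p_n(\xi+i)-\p_n(\xi)\bigr)=E_n\p_n(\xi),
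\end{equation}
where $E_n=n(n+a+b+c+d-1)$ and
\begin{equation*}
A(\xi)=\frac{(a+i\xi)(b+i\xi)(c+i\xi)(d+i\xi)}{2i\xi(1+2i\xi)}.
\end{equation*}
For $\re w>0$ and $x\in\mathbb{R}$ we write
\begin{equation*}
\psi_w(x):=\Arg(w+ix)=\arctan\frac{x+\im w}{\re w},
\end{equation*}
so that
\begin{equation}\label{psi}
|\psi_w(x)|<\frac{\pi}{2},\qquad 0<\psi_w'(x)\leq\frac{1}{\re w},\qquad \psi_{\bar w}(-x)=-\psi_w(x).
\end{equation}

\begin{theorem}[Zeros of the Wilson polynomials \cite{de}]\label{W:thm}
For self-conjugate $a,b,c,d$ with positive real parts, the positive zeros $\xi_1>\cdots>\xi_n$ of $\p_n$ \eqref{Wp} satisfy
\begin{equation*}
\xi_j\geq\frac{\pi(n+1-j)}{k}\quad (1\leq j\leq n),\qquad
\xi_j-\xi_{j'}\geq\frac{\pi(j'-j)}{k}\quad (1\leq j<j'\leq n),
\end{equation*}
where $k:=2(n-1)+\sum_{w=a,b,c,d}(\re w)^{-1}$.
\end{theorem}

\begin{proof}
Take $f=\psi_a+\psi_b+\psi_c+\psi_d$ and $g=\psi_1$ in Eq. \eqref{Z}. By Eq. \eqref{psi} these functions are odd with positive derivatives, and $\kappa_-\leq k$.

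At $\xi=\xi_j$ only two terms of Eq. \eqref{DE-W} survive, and they are complex conjugates. Hence $A(\xi_j)\p_n(\xi_j-i)$ has real part zero. From $\p_n(\xi)=\prod_m(\xi+\xi_m)(\xi-\xi_m)$ we see that this number equals
\begin{equation*}
\frac{(-1)^n}{2i\xi_j}\prod_{w=a,b,c,d}(w+i\xi_j)\prod_{m\neq j}\bigl(1+i(\xi_j+\xi_m)\bigr)\bigl(1+i(\xi_j-\xi_m)\bigr),
\end{equation*}
the factor with $m=j$ having cancelled the denominator $1+2i\xi_j$. This is a nonzero real multiple of $ie^{iZ_j(\xi_j)}$, so $Z_j(\xi_j)\in\pi\mathbb{Z}$. Moreover, $Z_j(\xi_j)<(n+1)\pi$, since it is a sum of $2n+2$ terms each less than $\pi/2$. Proposition \ref{count:prp} now gives the bounds.
\end{proof}

\subsection{Askey-Wilson polynomials}
Let $-1<q<1$ and let $a,b,c,d$ be self-conjugate of modulus less than $1$. The Askey-Wilson polynomials \cite[Theorem 2.2]{aw}, \cite[Ch. 14.1]{kls}
\begin{equation}\label{AWp}
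\p_n(\xi)=\frac{(ab,ac,ad;q)_n}{(2a)^n(abcdq^{n-1};q)_n}\,
{}_4\phi_3\left[\begin{matrix}q^{-n},\,abcdq^{n-1},\,ae^{i\xi},\,ae^{-i\xi}\\ ab,\,ac,\,ad\end{matrix};q,q\right]
\end{equation}
are the monic polynomials in $\cos\xi$ orthogonal on $(0,\pi)$ for the weight
\begin{equation}\label{weight-AW}
\bigl|(e^{2i\xi};q)_\infty/(ae^{i\xi},be^{i\xi},ce^{i\xi},de^{i\xi};q)_\infty\bigr|^2.
\end{equation}
(The singularities of Eq. \eqref{AWp} at $a=0$ and $q=0$ are removable.) For $q\neq0$, the Laurent polynomial $P$ defined by $P(e^{i\xi})=\p_n(\xi)$ obeys
\begin{equation}\label{DE-AW}
A(z)\bigl(P(qz)-P(z)\bigr)+A(1/z)\bigl(P(z/q)-P(z)\bigr)=E_nP(z),
\end{equation}
where $E_n=q^{-n}(1-q^n)(1-abcdq^{n-1})$ and
\begin{equation*}
A(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)}.
\end{equation*}
For $|w|<1$ and $x\in\mathbb{R}$ the number $1-we^{ix}$ has positive real part, so
\begin{equation*}
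\varphi_w(x):=\frac{x}{2}-\Arg(1-we^{ix})
\end{equation*}
is smooth in $x$. It satisfies
\begin{subequations}
\begin{equation}\label{phi:a}
\varphi_{\bar w}(-x)=-\varphi_w(x),\qquad \varphi_w(x+2\pi)=\varphi_w(x)+\pi,
\end{equation}
and its derivative is half the Poisson kernel:
\begin{equation}\label{phi:b}
2\varphi_w'(x)=\re\frac{1+we^{ix}}{1-we^{ix}}=\frac{1-|w|^2}{|1-we^{ix}|^2}
\in\left[\frac{1-|w|}{1+|w|},\frac{1+|w|}{1-|w|}\right].
\end{equation}
\end{subequations}

\begin{theorem}[Zeros of the Askey-Wilson polynomials \cite{de}]\label{AW:thm}
For $-1<q<1$ and self-conjugate $a,b,c,d$ of modulus less than $1$, the zeros $\pi>\xi_1>\cdots>\xi_n>0$ of $\p_n$ \eqref{AWp} satisfy
\begin{subequations}
\begin{gather}
\frac{\pi(n+1-j)}{k_-}\leq\xi_j\leq\frac{\pi(n+1-j)}{k_+}\qquad (1\leq j\leq n),\\
\frac{\pi(j'-j)}{k_-}\leq\xi_j-\xi_{j'}\leq\frac{\pi(j'-j)}{k_+}\qquad (1\leq j<j'\leq n),
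\end{gather}
\end{subequations}
with $k_\pm$ given by Eq. \eqref{kpm}.
\end{theorem}

\begin{proof}
The moments of the weight \eqref{weight-AW} are continuous in $q$, hence so are $\p_n$ and its zeros. We may therefore assume that $q\neq0$. Take $f=\varphi_a+\varphi_b+\varphi_c+\varphi_d$ and $g=\varphi_q$ in Eq. \eqref{Z}. By Eqs. \eqref{phi:a}, \eqref{phi:b} these functions are odd with positive derivatives, and $k_+\leq\kappa_+\leq\kappa_-\leq k_-$.

At $z=z_j:=e^{i\xi_j}$ only two terms of Eq. \eqref{DE-AW} survive. They are complex conjugates, because $A$ and $P$ have real coefficients and $P(z_j/q)=P(q/z_j)$. Hence $A(z_j)P(qz_j)$ has real part zero. From
\begin{equation*}
P(z)=(2z)^{-n}\prod_{m}(1-zz_m)(1-z/z_m)\quad\text{and}\quad 1-z_j^2=-2iz_j\sin\xi_j
\end{equation*}
we see that this number equals
\begin{equation*}
\frac{i(1-q)\,e^{-i(n+1)\xi_j}}{2(2q)^n\sin\xi_j}
\prod_{w=a,b,c,d}(1-we^{i\xi_j})\prod_{m\neq j}\bigl(1-qe^{i(\xi_j+\xi_m)}\bigr)\bigl(1-qe^{i(\xi_j-\xi_m)}\bigr),
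\end{equation*}
the factor with $m=j$ having cancelled the denominator $1-qz_j^2$. The linear parts of the $2n+2$ terms $\varphi_w$ in $Z_j(\xi_j)$ add up to $(n+1)\xi_j$, so this is a nonzero real multiple of $ie^{-iZ_j(\xi_j)}$. Thus $Z_j(\xi_j)\in\pi\mathbb{Z}$.

Since $Z_j$ is odd, Eq. \eqref{phi:a} gives $2Z_j(\pi)=Z_j(\pi)-Z_j(-\pi)=(2n+2)\pi$. Therefore $Z_j(\xi_j)<Z_j(\pi)=(n+1)\pi$, and Proposition \ref{count:prp} gives the bounds.
\end{proof}

\begin{remark}
The proof shows that $Z_j(\pi)-Z_j(\xi_j)=\pi j$. The mean value theorem on $[\xi_j,\pi]$ then yields
\begin{equation*}
\frac{\pi j}{k_-}\leq\pi-\xi_j\leq\frac{\pi j}{k_+}\qquad (1\leq j\leq n).
\end{equation*}
This refinement, and its deduction from the logarithmic Bethe equations, are due to van Diejen, Soledispa and Vidal \cite[Theorem 2]{dsv}. It too is now independent of the Morse function.
\end{remark}

\section{Bounds for the zeros of the continuous Hahn polynomials}\label{sec4}
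Let $\re a,\re b>0$ and $s:=2\re(a+b)$. The continuous Hahn polynomials \cite[Ch. 9.4]{kls}
\begin{equation}\label{cHp}
\p_n(\xi)=\frac{i^n(a+\bar a,a+\bar b)_n}{(n+s-1)_n}\,
{}_3F_2\left[\begin{matrix}-n,\,n+s-1,\,a+i\xi\\ a+\bar a,\,a+\bar b\end{matrix};1\right]
\end{equation}
are the monic polynomials orthogonal on $\mathbb{R}$ for the weight $|\Gamma(a+i\xi)\Gamma(b+i\xi)|^2$. For real $\xi$ they obey
\begin{equation}\label{DE-cH}
A(\xi)\bigl(\p_n(\xi-i)-\p_n(\xi)\bigr)+\overline{A(\xi)}\bigl(\p_n(\xi+i)-\p_n(\xi)\bigr)=E_n\p_n(\xi),
\end{equation}
where $E_n=n(n+s-1)$ and $A(\xi)=(a+i\xi)(b+i\xi)$. The resulting Bethe equations (cf. \cite{os1}, \cite[Section 5.1.1]{sas}) are of type A, which means that the zeros interact only through their differences. One phase function then serves for all the zeros.

\begin{theorem}[Zeros of the continuous Hahn polynomials]\label{cH:thm}
For $\re a,\re b>0$, the zeros $\xi_1>\cdots>\xi_n$ of $\p_n$ \eqref{cHp} satisfy
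\begin{equation*}
\xi_j-\xi_{j'}\geq\frac{\pi(j'-j)}{k}\qquad (1\leq j<j'\leq n),
\end{equation*}
where $k:=n+(\re a)^{-1}+(\re b)^{-1}$.
\end{theorem}

\begin{proof}
By Eq. \eqref{psi}, the function
\begin{equation*}
Z(x):=\frac{(n+1)\pi}{2}+\psi_a(x)+\psi_b(x)+\sum_{1\leq m\leq n}\psi_1(x-\xi_m)
\end{equation*}
satisfies $0<Z'\leq k$. Evaluating Eq. \eqref{DE-cH} at $\xi_j$ shows that
\begin{equation*}
A(\xi_j)\p_n(\xi_j-i)=(-i)^n(a+i\xi_j)(b+i\xi_j)\prod_{1\leq m\leq n}\bigl(1+i(\xi_j-\xi_m)\bigr)
\end{equation*}
has real part zero. This number is a nonzero real multiple of $ie^{iZ(\xi_j)}$, so $Z(\xi_j)\in\pi\mathbb{Z}$. In $Z(\xi_j)$ the term with $m=j$ vanishes, and the other $n+1$ terms $\psi_w$ are less than $\pi/2$ in absolute value. Hence
\begin{equation*}
(n+1)\pi>Z(\xi_1)>\cdots>Z(\xi_n)>0,
\end{equation*}
which forces $Z(\xi_j)=\pi(n+1-j)$. For $j<j'$ it follows that $\pi(j'-j)=Z(\xi_j)-Z(\xi_{j'})\leq k(\xi_j-\xi_{j'})$.
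\end{proof}

\begin{remark}
If $a$ and $b$ are real, or if $b=\bar a$, then Theorem \ref{cH:thm} is \cite[Theorem 5.2 and Remark 5.5]{de}. The weight is even in this case, so $\xi_{n+1-j}=-\xi_j$. Taking $j'=n+1-j$ recovers the bound $\xi_j\geq\pi(n+1-2j)/(2k)$ for $1\leq j\leq\lfloor n/2\rfloor$ of \cite[Remark 5.3]{de}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aw} R. Askey and J. Wilson, Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials, Mem. Amer. Math. Soc. \textbf{54} (1985), no. 319.

\bibitem{bet} H. Bethe, Zur Theorie der Metalle. I. Eigenwerte und Eigenfunktionen der linearen Atomkette, Z. Phys. \textbf{71} (1931), 205--226.

\bibitem{bc1} O. Bihun and F. Calogero, Properties of the zeros of the polynomials belonging to the Askey scheme, Lett. Math. Phys. \textbf{104} (2014), 1571--1588.

\bibitem{bc2} O. Bihun and F. Calogero, Properties of the zeros of the polynomials belonging to the $q$-Askey scheme, J. Math. Anal. Appl. \textbf{433} (2016), 525--542.

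\bibitem{d05} J.F. van Diejen, On the equilibrium configuration of the $BC$-type Ruijsenaars-Schneider system, J. Nonlinear Math. Phys. \textbf{12} (2005), suppl. 1, 689--696.

\bibitem{d19} J.F. van Diejen, Gradient system for the roots of the Askey-Wilson polynomial, Proc. Amer. Math. Soc. \textbf{147} (2019), 5239--5249.

\bibitem{d19b} J.F. van Diejen, Stable equilibria for the roots of the symmetric continuous Hahn and Wilson polynomials, arXiv:1911.05982.

\bibitem{de} J.F. van Diejen and E. Emsiz, Solutions of convex Bethe Ansatz equations and the zeros of (basic) hypergeometric orthogonal polynomials, Lett. Math. Phys. \textbf{109} (2019), 89--112; arXiv:1903.00867.

\bibitem{dsv} J.F. van Diejen, A. Soledispa, and A. Vidal, Approximation of Askey-Wilson roots, arXiv:2501.17710.

\bibitem{fad} L.D. Faddeev, How algebraic Bethe Ansatz works for integrable model, arXiv:hep-th/9605187.

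\bibitem{ilr} M.E.H. Ismail, S.S. Lin, and S.S. Roan, Bethe Ansatz equations of XXZ model and $q$-Sturm-Liouville problems, arXiv:math-ph/0407033.

\bibitem{kls} R. Koekoek, P.A. Lesky, and R.F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer-Verlag, Berlin, 2010.

\bibitem{ks} K.K. Kozlowski and E.K. Sklyanin, Combinatorics of generalized Bethe equations, arXiv:1205.2968.

\bibitem{os1} S. Odake and R. Sasaki, Equilibria of `discrete' integrable systems and deformation of classical orthogonal polynomials, J. Phys. A \textbf{37} (2004), 11841--11876.

\bibitem{os2} S. Odake and R. Sasaki, Equilibrium positions, shape invariance and Askey-Wilson polynomials, J. Math. Phys. \textbf{46} (2005), 063513.

\bibitem{sas} R. Sasaki, Perturbations around the zeros of classical orthogonal polynomials, arXiv:1411.3045.

\bibitem{sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, fourth edition, American Mathematical Society, Providence, RI, 1975.

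\bibitem{wil} J.A. Wilson, Some hypergeometric orthogonal polynomials, SIAM J. Math. Anal. \textbf{11} (1980), 690--701.

\bibitem{yy} C.N. Yang and C.P. Yang, Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction, J. Math. Phys. \textbf{10} (1969), 1115--1122.

\end{thebibliography}

\end{document}
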